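\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Global Dichotomy in a Continuum Model for Monotone and Nonmonotone Pulse-Coupled Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transport equation for a continuum of identical pulse-coupled oscillators. Depending on the sign of the coupling, its solutions are known either to synchronize in finite time or to approach an asynchronous state, provided that the phase response curve (PRC) is strictly monotone and satisfies a condition on its curvature. We remove the curvature condition by means of a Lyapunov function that satisfies optimal two-sided bounds for every $C^1$ PRC. We then prove the dichotomy in three situations: for all nonconstant monotone PRCs, for quadratic integrate-and-fire oscillators with asymmetric thresholds at any coupling strength, and for weakly coupled oscillators with a nonperiodic PRC whose sine coefficients have a common sign. Vanishing coefficients aside, this sign condition is also necessary for linear stability. The convergence of the density is uniform and exponential. Finally, a counterexample shows that linear stability of the asynchronous state does not imply global stability in general.
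\end{abstract}

\section{Introduction}

Oscillators that communicate by brief pulses are a standard description of pacemaker cells and spiking neurons \cite{Peskin,Mirollo}. Each oscillator is summarized by a phase response curve (PRC) $Z$, and a large population with coupling strength $K$ is described by a transport equation for the phase density \cite{Kuramoto,Abbott}. The basic question is whether the population synchronizes or spreads over the circle.

Mauroy and Sepulchre \cite{MS} obtained the first global answer for this equation. Their main theorem bounds the growth rate of a total variation distance between quantile densities by the extreme values of $KZ'$, provided that $Z$ is \emph{convex or concave}. When $Z'$ does not vanish, a dichotomy between synchrony and asynchrony follows. Carrillo, Dou, Roux, and Zhou \cite{CDRZ} recast the model as a closed equation for the quantile function. For positive $k=KZ$ of class $C^2$, they proved the total variation estimate with the rates
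\begin{equation}
\label{kminmax}
k_{\min}=k'(0)+\int_0^{2\pi}\min(k'',0)\,d\theta\,,\qquad
k_{\max}=k'(0)+\int_0^{2\pi}\max(k'',0)\,d\theta\,,
\end{equation}
as well as variants in other distances. Their dichotomy holds when $k_{\max}<0$ or $k_{\min}>0$, which is still a restriction on the curvature of a strictly monotone PRC.

Both papers leave \emph{nonmonotone} PRCs as an open problem. The main example is the quadratic integrate-and-fire (QIF) model, for which the persistence of the dichotomy in finite populations is investigated in \cite{MHMS}. Also for finite populations, Aeyels and Wylleman \cite{AW} prove synchronization under weak, nonadditive excitatory pulses when $Z'(\theta)+Z'(2\pi-\theta)>0$.

In the present paper, we obtain the inequality of \cite{MS} for \emph{every} $C^1$ PRC. To do so, we replace the total variation of the difference of two quantile functions by its oscillation, and we show that a change of distance is unavoidable. We then prove the dichotomy for all nonconstant monotone PRCs and for two nonmonotone classes, using a Schwarzian derivative for the QIF model and an entropy for weak coupling. Densities are only assumed to be continuous and positive. In all three cases, the linearization at the asynchronous state predicts the global behavior. We show that this is false for general PRCs.

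Section \ref{model} recalls the model and its quantile form. The dichotomy is stated in Section \ref{dicho}, and the Lyapunov function is studied in Section \ref{lyap}. Section \ref{conv} contains the convergence analysis. Applications and the counterexample are given in Section \ref{impl}, and Section \ref{conclusion} lists the remaining questions.

\section{A quantile equation for pulse-coupled oscillators}
\label{model}

This section fixes the notation. The model is that of \cite{MS}. The change of time and the relaxed problem are taken from \cite{CDRZ}.

\subsection{Phase density}

Let $\omega>0$, $K\neq0$, and $Z\in C^1([0,2\pi])$. We write
\[
k=KZ\,,\qquad k_0=k(0)\,,\qquad k_1=k(2\pi)\,,\qquad \Delta=k_0-k_1\,,\qquad \kappa=\max|k'|\,.
\]
The density $\rho(\theta,t)$ and the firing rate $J_0(t)$ satisfy
\begin{equation}
\label{pde}
\begin{gathered}
\partial_t\rho+\partial_\theta\big[(\omega+k(\theta)J_0)\rho\big]=0\,,\\
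J_0=(\omega+k_0J_0)\,\rho(0,t)=(\omega+k_1J_0)\,\rho(2\pi,t)\,.
\end{gathered}
\end{equation}
A \emph{solution} consists of a continuous probability density $\rho>0$ and a continuous rate $0<J_0<\infty$. The first equation is understood in the sense of distributions.

\subsection{Quantile function}

The cumulative density $P(\theta,t)=\int_0^\theta\rho$ is $C^1$, with $\partial_tP=J_0-(\omega+kJ_0)\rho$. Let $Q(\varphi,\cdot)$, $\varphi\in[0,1]$, be its inverse and let $q=\partial_\varphi Q=1/\rho(Q)$. In the time $\tau=\int_0^tJ_0$, and with $n=\omega/J_0$, equation \eqref{pde} becomes
\begin{equation}
\label{quant}
\partial_\tau Q+\partial_\varphi Q=n(\tau)+k(Q)\,,\qquad Q(0,\tau)=0\,,\qquad Q(1,\tau)=2\pi\,.
\end{equation}
A \emph{relaxed solution} is a $C^1$ solution of \eqref{quant} with $q>0$, where the continuous function $n$ may have either sign. Solutions of \eqref{pde} correspond to relaxed solutions with $n>0$, through $\omega t=\int_0^\tau n$.

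The characteristic curves $\theta(s)=Q(\varphi+s,\tau+s)$ solve $\theta'=n+k(\theta)$. Differentiation with respect to the initial value gives
\begin{equation}
\label{qchar}
q(\varphi+s,\tau+s)=q(\varphi,\tau)\exp\int_0^sk'(\theta(r))\,dr\,.
\end{equation}
At the boundary, \eqref{quant} yields $q(1,\tau)=n+k_1\triangleq f(\tau)$ and $q(0,\tau)=n+k_0=f(\tau)+\Delta$. Hence
\begin{equation}
\label{rec}
f(\sigma+1)=e^{\Gamma(\sigma)}\big(f(\sigma)+\Delta\big)\,,\qquad
\Gamma(\sigma)\triangleq\int_0^1k'\big(Q(s,\sigma+s)\big)\,ds\,.
\end{equation}

The next lemma adapts the existence theory of \cite{CDRZ} to our regularity assumptions.

\begin{lemma}
\label{exist}
Let $Q_{\rm in}\in C^1([0,1])$ satisfy $Q_{\rm in}(0)=0$, $Q_{\rm in}(1)=2\pi$, $Q_{\rm in}'>0$, and $Q_{\rm in}'(0)-Q_{\rm in}'(1)=\Delta$. There is a unique maximal relaxed solution with this initial value. If its lifetime is finite, then $\Delta<0$ and $q(0,\tau)\to0$ at the final time.
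\end{lemma}
\begin{proof}
Extend $k$ to a bounded $C^1$ function on $\mathbb R$ with bounded derivative, and take $N(\tau)=\int_0^\tau n$ as the unknown on $[0,1]$. The characteristic issued from $Q_{\rm in}(\varphi)$ is $N(\tau)+y(\tau;\varphi)$, where $y'=k(y+N)$ and $y(0)=Q_{\rm in}(\varphi)$. The condition at $\varphi=1$ reads
\[
N(\tau)=2\pi-y(\tau;1-\tau)\,.
\]
By Gronwall's inequality, replacing $N$ by $\tilde N$ changes the right-hand side by at most $C\int_0^\tau|N-\tilde N|$. Picard iteration thus gives a unique continuous solution. Since $y$ is $C^1$ in $(\tau,\varphi)$, the function $N$ is $C^1$, and $f=N'+k_1=\partial_\varphi y(\tau;1-\tau)>0$.

The characteristics issued from $\varphi=0$ define $Q$ for $\varphi<\tau$, and the compatibility condition makes $Q$ of class $C^1$ across $\varphi=\tau$. By \eqref{qchar}, $q$ stays positive as long as $q(0,\tau)=f+\Delta$ does. Until then, the construction can be repeated on successive unit intervals.
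\end{proof}

We will also use a symmetry. If $Q$ is a relaxed solution on $[0,T]$, then
\begin{equation}
\label{reflect}
\hat Q(\varphi,\tau)=2\pi-Q(1-\varphi,T-\tau)
\end{equation}
is a relaxed solution for $\hat k(\theta)=k(2\pi-\theta)$. This reflection changes $\Delta$ into $-\Delta$.

\section{A dichotomy beyond monotonicity}
\label{dicho}

We describe the asynchronous state and then state the dichotomy, whose proof is given in Section \ref{conv}.

\subsection{The asynchronous state and its spectrum}

Since $k$ is Lipschitz, $\int_0^{2\pi}d\theta/(n+k)$ decreases from $\infty$ to $0$ on $n>-\min k$. Thus there is a unique $n^*$ for which
\[
\rho^*(\theta)=\frac1{n^*+k(\theta)}
\]
is a probability density. Its quantile function $Q^*$, with derivative $q^*$, is the stationary relaxed solution. When $n^*>0$, it is the \emph{asynchronous state} of \eqref{pde}, with firing rate $J^*=\omega/n^*$.

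Put $m=n-n^*$. Along $\theta(s)=Q(s,\sigma+s)$ one has $\rho^*(\theta)\theta'=1+m\rho^*(\theta)$, so that
\begin{equation}
\label{constraint}
\int_0^1 m(\sigma+s)\,\rho^*(\theta(s))\,ds=0\,.
\end{equation}
In particular, \emph{$m$ has a zero in every interval of length one}. Linearizing \eqref{constraint} shows that the eigenvalues of the stationary state are the zeros of
\[
\chi(\zeta)=\int_0^1g(s)e^{\zeta s}\,ds\,,\qquad g\triangleq1/q^*
\]
(compare \cite{Abbott}). We note that $g'=-k'(Q^*)g$ and that
\begin{equation}
\label{parts}
\zeta e^{-\zeta}\chi(\zeta)=g(0)\big(1-e^{-\zeta}\big)+\int_0^1g'(s)\big(1-e^{-\zeta(1-s)}\big)\,ds\,.
\end{equation}
When $\Delta>0$, one has $g(1)>g(0)$, and we define the spectral gap
\[
\gamma^*=\sup\Big\{\gamma<\log\frac{g(1)}{g(0)}\ :\ \chi(\zeta)\neq0\text{ for }\re\zeta\geq-\gamma\Big\}\,.
\]

\subsection{Asymptotic behavior}

Let $b_j=\int_0^{2\pi}Z(\theta)\sin j\theta\,d\theta$, $j\geq1$, be the sine coefficients of the PRC.

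\begin{theorem}
\label{main}
Assume that $Z(0)\neq Z(2\pi)$ and that one of the following holds:
\begin{itemize}
\item[(a)] $Z$ is monotone, not necessarily strictly;
\item[(b)] $Z'''+\lambda Z'=0$ for some real $\lambda<1$;
\item[(c)] the $b_j$ are all positive or all negative, and $|K|\leq K_0$, for a suitable $K_0>0$ that depends only on $Z$.
\end{itemize}
Then the maximal solutions of \eqref{pde} behave as follows.

(i) Let $KZ(0)>KZ(2\pi)$. Then $\gamma^*>0$. Either $J_0\to\infty$ in finite time, or the solution is global, the asynchronous state exists, and
\begin{equation}
\label{rate}
\|\rho(\cdot,t)-\rho^*\|_\infty+|J_0(t)-J^*|=O\big(e^{-\gamma J^*t}\big)\qquad\forall\gamma<\gamma^*\,.
\end{equation}
The first alternative never occurs if $KZ(2\pi)\leq0$. Nor does it occur if $n^*>0$ and $\|\rho(\cdot,0)-\rho^*\|_\infty$ is small enough.

(ii) Let $KZ(0)<KZ(2\pi)$. Then every solution other than the asynchronous state synchronizes in finite time, in the sense of \cite{MS}: $J_0\to\infty$ if $KZ(0)\geq0$, and $\rho(0,t)\to\infty$ if $KZ(0)<0$.
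\end{theorem}

The first alternative in (i) is the absorption phenomenon already present in \cite{MS,CDRZ}, and it cannot be removed. Indeed, if $k_1>0$ and $\max\rho(\cdot,0)>e^\kappa/k_1$, then \eqref{qchar} forces $n$ to vanish at some $\tau\leq1$.

\section{A Lyapunov function induced by the oscillation}
\label{lyap}

The difference of two quantile functions obeys a consensus equation. This suggests the usual Lyapunov function of consensus theory, $\osc=\max-\min$ (see e.g. \cite{Moreau}).

\subsection{Consensus form}

Let $(Q,n)$ and $(\tilde Q,\tilde n)$ be relaxed solutions. Set
\[
w=Q-\tilde Q\,,\qquad \W(\tau)=\osc w(\cdot,\tau)\,,\qquad a(\varphi,\tau)=\int_0^1k'(\tilde Q+xw)\,dx\,.
\]
Since $w$ vanishes at both ends, $\|w\|_\infty\leq\W\leq2\|w\|_\infty\leq4\pi$. Extend $w$ and $a$ periodically in $\varphi$, and let $V(s,\tau)=w(s+\tau,\tau)-\int_0^\tau(n-\tilde n)$. Then $\osc V(\cdot,\tau)=\W(\tau)$ and
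\begin{equation}
\label{cons}
\partial_\tau V(s,\tau)=a(s+\tau,\tau)\big[V(s,\tau)-V(-\tau,\tau)\big]\,.
\end{equation}
The bracket equals $w(s+\tau,\tau)$. It vanishes wherever $a$ jumps, so the right-hand side is continuous.

\subsection{Time evolution of the oscillation}

\begin{theorem}
\label{theoW}
For every $Z\in C^1([0,2\pi])$, the function $\W$ is locally Lipschitz and satisfies
\begin{equation}
\label{ineqW}
\min_{[0,2\pi]}(KZ')\;\W\leq\frac{d\W}{d\tau}\leq\max_{[0,2\pi]}(KZ')\;\W\qquad\text{a.e.}
\end{equation}
For each $Z$, both constants are optimal.
\end{theorem}
With $\tilde Q=Q^*$ and $d\tau=J_0\,dt$, this is the inequality of \cite[Theorem 1]{MS}, for $\W$ and with no assumption on the curvature.
\begin{proof}
The functions $\max_sV$ and $\min_sV$ are locally Lipschitz. Where they are differentiable, their derivatives equal $\partial_\tau V$ at any maximizer and at any minimizer, respectively. By \eqref{cons},
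\[
\frac{d\W}{d\tau}=a_+\max w+a_-\,(-\min w)
\]
for two values $a_\pm\in[\min k',\max k']$. The numbers $\max w$ and $-\min w$ are nonnegative with sum $\W$, which proves \eqref{ineqW}.

For optimality, take $\tilde Q=Q^*$ and let $w(\cdot,0)$ be a small multiple of a nonnegative bump, supported in $(0,1)$ with a single maximum at $\varphi_0$. The right derivative of $\log\W$ at $\tau=0$ is $a(\varphi_0,0)$, which is arbitrarily close to $k'(Q^*(\varphi_0))$.
\end{proof}

\begin{remark}
The total variation $\mathcal V=\|q-q^*\|_{L^1}$ of \cite{MS} can increase even though $k'<0$. Let $w(\cdot,0)=\delta u$, where $u$ is smooth and supported in $(0,1)$, rises to $1$ at $\varphi_1$, falls to $1-\epsilon$ at $\varphi_2$, rises to $1$ at $\varphi_3$, and falls to $0$. Then
\[
\mathcal V(\tau)\geq2\big[V(\varphi_1,\tau)-V(\varphi_2,\tau)+V(\varphi_3,\tau)-V(0,\tau)\big]\,,
\]
with equality at $\tau=0$. For small $\epsilon$ and then small $\delta$, the right-hand side has a positive derivative at $\tau=0$ if $k'(\theta_1)-k'(\theta_2)+k'(\theta_3)>0$, where $\theta_i=Q^*(\varphi_i)$. Such phases exist for $k'=\cos\theta-2$. In this example, \eqref{kminmax} gives the upper rate $+1$, whereas \eqref{ineqW} gives $-1$.
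\end{remark}

\section{Convergence analysis}
\label{conv}

We first reduce Theorem \ref{main} to two properties of the case $\Delta>0$, in which all relaxed solutions are global:
\begin{itemize}
\item[(U)] For every $\delta>0$ there is a $T$ such that \emph{all} relaxed solutions satisfy $\|Q(\cdot,\tau)-Q^*\|_\infty\leq\delta$ for $\tau\geq T$.
\item[(S)] The function $\chi$ has no zero with $\re\zeta\geq0$.
\end{itemize}
We then verify these properties under (a), (b), and (c). Since the three classes are invariant under $\theta\mapsto2\pi-\theta$, Propositions \ref{reduction}--\ref{weak} together prove Theorem \ref{main}. From now on, $\tilde Q=Q^*$.

\subsection{From uniform attraction to the dichotomy}

\begin{proposition}
\label{reduction}
If $\Delta>0$ and $k$ satisfies (U) and (S), then conclusion (i) of Theorem \ref{main} holds. If $\Delta<0$ and $\hat k$ satisfies (U), then conclusion (ii) holds.
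\end{proposition}
\begin{proof}
\textbf{Step 1: synchronization.} Let $\Delta<0$. If the relaxed solution is global, apply (U) to \eqref{reflect} at $\tau=T$ and let $T\to\infty$. This gives $Q(\cdot,0)=Q^*$. For any other solution, Lemma \ref{exist} shows that $q(0,\tau)=n+k_0$ tends to zero at a finite $\tau$. If $k_0<0$, then $n>-k_0>0$ up to that time, and $\rho(0,t)\to\infty$. If $k_0\geq0$, then $n$ reaches zero no later than that time, and $J_0\to\infty$. In both cases, $t=\omega^{-1}\int n$ is finite.

\textbf{Step 2: convergence of the firing rate.} Let $\Delta>0$, $f^*=n^*+k_1$, and $e^{\Gamma^*}=f^*/(f^*+\Delta)<1$. Equation \eqref{rec} reads
\begin{equation}
\label{recm}
m(\sigma+1)=e^{\Gamma(\sigma)}m(\sigma)+\big(e^{\Gamma(\sigma)}-e^{\Gamma^*}\big)(f^*+\Delta)\,.
\end{equation}
By (U), $\Gamma\to\Gamma^*$, and therefore $m\to0$. If $n$ has a zero, then $J_0\to\infty$ at the first one. Otherwise, $n^*>0$ by \eqref{constraint}, and the solution is global in $t$.

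If $k_1\leq0$, then $n=f-k_1$ has no zero. If $\rho(\cdot,0)$ is close to $\rho^*$, then $Q$ stays close to $Q^*$, by Theorem \ref{theoW} on $[0,T]$ and by (U) afterwards. Then $m$ is small on $[0,1]$ by \eqref{qchar} and stays small by \eqref{recm}, so that $n$ has no zero when $n^*>0$.

\textbf{Step 3: exponential rate.} By \eqref{parts} and the Riemann--Lebesgue lemma, $\chi$ has finitely many zeros in $\re\zeta\geq-\gamma$ when $\gamma<\log(g(1)/g(0))$. Hence (S) gives $\gamma^*>0$. Fix $\gamma\in(0,\gamma^*)$.

The function $R=\log(q\,\rho^*(Q))$ is the value of $\log(\rho^*/\rho)$ at the phase $Q$. It equals $\log(1+g(0)m)$ at $\varphi=0$ and $\log(1+g(1)m)$ at $\varphi=1$. By \eqref{qchar},
\begin{equation}
\label{Rchar}
R(\varphi,\sigma+\varphi)=R(0,\sigma)-\int_0^\varphi(k'\rho^*)\big(Q(s,\sigma+s)\big)\,m(\sigma+s)\,ds\,.
\end{equation}
Take $\varphi=1$ and add $\gamma+1$ times \eqref{constraint}. Since $m\to0$ and $Q\to Q^*$, we obtain
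\[
g(1)m(\sigma+1)-g(0)m(\sigma)+\int_0^1\big[(\gamma+1)g-g'\big](s)\,m(\sigma+s)\,ds=o\Big(\max_{[\sigma,\sigma+1]}|m|\Big)\,.
\]
The left-hand side is $(\mu*m)(\sigma+1)$ for a measure $\mu$ on $[0,1]$. The Laplace transform of $\mu$ is $(\zeta+\gamma+1)e^{-\zeta}\chi(\zeta)$, which has no zero in $\re\zeta\geq-\gamma$.

We use the Paley--Wiener theorem \cite[Ch.~2, Theorem 4.1]{GLS}: if $u\in L^1(\mathbb R^+)$ and the Laplace transform of $\delta_0+u$ has no zero in $\re\zeta\geq0$, then $\delta_0+u$ has a convolution inverse in $\delta_0+L^1(\mathbb R^+)$. Give measures on $\mathbb R^+$ the norm $\|\nu\|=\int e^{\gamma\tau}d|\nu|$. The atomic part $g(1)\delta_0-g(0)\delta_1$ of $\mu$ is invertible in this norm by a geometric series. Factoring it out and applying the theorem with the weight $e^{\gamma\tau}$, we find that $\mu$ has an inverse $\nu$ with $\|\nu\|<\infty$.

Given $\epsilon>0$, apply $\nu$ to $\mu*(m\mathbf 1_{[\tau_0,\infty)})$ with $\tau_0$ large. The quantity $A(T)=\max_{[\tau_0,T]}e^{\gamma\tau}|m|$ then satisfies $A(T)\leq C+\epsilon e^\gamma\|\nu\|A(T)$, with $C$ independent of $T$. For small $\epsilon$, this gives $m=O(e^{-\gamma\tau})$. By \eqref{Rchar}, the same bound holds for $R$. Finally, $\tau=J^*t+O(1)$, and \eqref{rate} follows.
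\end{proof}

\subsection{Monotone oscillators}

When $k'$ may vanish, Theorem \ref{theoW} gives no decay, and we supplement it with Doeblin's argument. The location of the zeros of $\chi$ is classical in this case \cite{Polya}.

\begin{proposition}
\label{mono}
If $k'\leq0$ and $\Delta>0$, then (U) and (S) hold.
\end{proposition}
\begin{proof}
Here $g'\geq0$ and $g'\not\equiv0$. The right-hand side of \eqref{parts} therefore has a positive real part for $\re\zeta\geq0$, $\zeta\neq0$. Since $\chi(0)>0$, (S) holds.

Choose an interval $[\theta_0-2r,\theta_0+2r]$ on which $k'\leq-c_1<0$, and let $I$ be the set of indices with $|Q^*-\theta_0|\leq r$. Since $a$ is the slope of $k$ between $Q^*$ and $Q$, one has $a\leq0$ everywhere and $a\leq-c\triangleq-c_1r/2\pi$ on $I$, whatever the value of $Q$.

By \eqref{cons}, $\min_sV$ is nondecreasing and $\max_sV$ is nonincreasing. Fix $\sigma$, and let $u$ be either $V-\min V(\cdot,\sigma)$ or $\max V(\cdot,\sigma)-V$. For $\tau\geq\sigma$ one has $u\geq0$ and
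\[
\partial_\tau u(s,\tau)\geq-\kappa u(s,\tau)+c\,\mathbf 1_{I+\mathbb Z}(s+\tau)\,u(-\tau,\tau)\,.
\]
In particular, $u$ decreases at most by the factor $e^{-\kappa}$ in unit time. Integrating, we obtain
\[
u(s,\tau+1)\geq ce^{-2\kappa}\int_Iu(s-\varphi,\tau)\,d\varphi\,.
\]
Choose $j\geq2$ with $j|I|>1$. The $j$-fold convolution of $\mathbf 1_I$ on the circle is continuous and positive, so that $u(s,\sigma+j)\geq c'\int_0^1u(\cdot,\sigma)$ for some $c'\in(0,1)$. Adding the lower bounds for the two choices of $u$ yields $\W(\sigma+j)\leq(1-c')\W(\sigma)$. The constants depend only on $k$, and $\W\leq4\pi$. This proves (U).
\end{proof}

\subsection{Oscillators with a sinusoidal PRC}

We now assume that $k'''+\lambda k'=0$, with $\lambda<1$ and $\Delta>0$. The vector fields $n+k(\theta)$ then generate M\"obius transformations in a suitable coordinate, a structure that is well known for sinusoidally coupled oscillators \cite{MMS}. Consequently, the Schwarzian derivative of the quantile function, taken in that coordinate, changes only at the reset. This is the origin of the following identity.

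\begin{lemma}
\label{schwarz}
For a smooth relaxed solution, let $p=\partial_\varphi\log q$ and
\[
\mathcal E=\frac12\int_0^1\big(p^2-\lambda q^2\big)\,d\varphi+k'(0)\log(f+\Delta)-k'(2\pi)\log f\,.
\]
Then
\begin{equation}
\label{diss}
\frac{d\mathcal E}{d\tau}=-\frac{n'^2}{2}\left(\frac1{f^2}-\frac1{(f+\Delta)^2}\right)\,.
\end{equation}
\end{lemma}
\begin{proof}
One has $(\partial_\tau+\partial_\varphi)q=k'(Q)q$ and $(\partial_\tau+\partial_\varphi)p=k''(Q)q$. Since $-\lambda k'=k'''$,
\[
(\partial_\tau+\partial_\varphi)\frac{p^2-\lambda q^2}{2}=k''(Q)\,\partial_\varphi q+k'''(Q)\,q^2=\partial_\varphi\big(k''(Q)q\big)\,.
\]
At both ends, $q=n+k$ and $p=k'-n'/q$. The derivative of the integral term of $\mathcal E$ is therefore
\[
\Big[k''q-\frac{p^2}2+\frac{\lambda q^2}2\Big]_{\varphi=0}^{1}=\Big[\frac{B_n(Q)}2+\frac{k'n'}{q}-\frac{n'^2}{2q^2}\Big]_{\varphi=0}^{1}\,,
\]
where
\begin{equation}
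\label{Bn}
B_n=2k''(n+k)-k'^2+\lambda(n+k)^2\,.
\end{equation}
The first term contributes nothing, because $\partial_\theta B_n=2(k'''+\lambda k')(n+k)=0$. The second is cancelled by the derivative of the logarithms in $\mathcal E$.
\end{proof}

The functional $\mathcal E$ need not be finite for a continuous density. We will apply it only to limits of solutions, which are smooth as a consequence of the next lemma. Write $S_J(\sigma)=\sum_{j=0}^{J-1}\Gamma(\sigma+j)$.

\begin{lemma}
\label{contract}
There are constants $C,c>0$, depending only on $k$, such that every relaxed solution satisfies $S_J(\sigma)\leq C-cJ$ for all $\sigma\geq2$ and $J\geq1$.
\end{lemma}
The proof, which uses $\lambda<1$, is given in the Appendix.

\begin{proposition}
\label{sinus}
If $k'''+\lambda k'=0$ with $\lambda<1$, and if $\Delta>0$, then (U) and (S) hold.
\end{proposition}
\begin{proof}
\textbf{Step 1: a limit solution.} Suppose that (U) fails. Then there are relaxed solutions $Q^i$ and times $\tau_i\to\infty$ with $\|Q^i(\cdot,\tau_i)-Q^*\|_\infty\geq\delta>0$. By \eqref{qchar}, every relaxed solution satisfies
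\begin{equation}
\label{fL1}
\int_\sigma^{\sigma+1}f\leq2\pi e^\kappa\,.
\end{equation}
For $\sigma\geq3$ and $J=\lfloor\sigma\rfloor-2$, iterating \eqref{rec} gives
\[
f(\sigma)=\Delta\sum_{j=1}^Je^{S_j(\sigma-j)}+f(\sigma-J)\,e^{S_J(\sigma-J)}\,.
\]
By Lemma \ref{contract} and \eqref{fL1}, the first term is bounded, and the integral of the second over $[\sigma,\sigma+1]$ is $O(e^{-c\sigma})$. Both bounds are independent of the solution.

Shift each $\tau_i$ to the origin. By the Arzel\`a--Ascoli theorem, the primitives $\int_0^\tau n^i$ converge along a subsequence, locally uniformly on $\mathbb R$. By Gronwall's inequality along the characteristics, so do $Q^i$ and $\Gamma^i$. The limit satisfies the bound of Lemma \ref{contract} for all $\sigma\in\mathbb R$, and $f^i$ converges in $L^1_{\rm loc}$ to
\begin{equation}
\label{series}
f(\sigma)=\Delta\sum_{j=1}^\infty e^{S_j(\sigma-j)}\,.
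\end{equation}
This function is continuous, bounded, and at least $\Delta e^{-\kappa}$. Hence the limit $Q$ is a relaxed solution for $\tau\in\mathbb R$, with $q$ between two positive constants and $\|Q(\cdot,0)-Q^*\|_\infty\geq\delta$.

\textbf{Step 2: the limit is stationary.} Suppose that $f$ has bounded continuous derivatives up to order $r\geq0$. Subtracting a primitive of $n$ from the characteristics, as in Lemma \ref{exist}, shows that $Q$ and $\Gamma$ have bounded continuous derivatives up to order $r+1$. So does $f$, because the terms of the differentiated series \eqref{series} are $O(j^{r+1}e^{-cj})$. By induction, $Q$ is smooth with bounded derivatives, and $\mathcal E$ is bounded.

By \eqref{diss}, $n'\in L^2(\mathbb R)$. Since $n''$ is bounded, $n'\to0$ as $\tau\to\pm\infty$. Since $m$ has a zero in every unit interval, $m\to0$ as well. It follows that $Q\to Q^*$ uniformly as $\tau\to\pm\infty$, and in $C^2$ by interpolation. Thus $\mathcal E$ has the same limit at both ends, and \eqref{diss} forces $n'\equiv0$. Then $m\equiv0$ and $Q\equiv Q^*$, a contradiction. This proves (U).

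\textbf{Step 3: there is no imaginary eigenvalue.} From $g'=-k'(Q^*)g$ one finds $g''=-k''+k'^2g$ and $g'''=-\beta g'$, where $\beta=B_{n^*}$ is the constant \eqref{Bn}. Hence $A=g''+\beta g$ and $g'^2-2Ag+\beta g^2$ are constant. Differentiating the bracket below shows that
\[
(\zeta^3+\beta\zeta)\chi(\zeta)=\Big[e^{\zeta s}\big(g\zeta^2-g'\zeta+A\big)\Big]_{s=0}^1\,.
\]
If $\chi(i\xi)=0$ with $\xi$ real, the two boundary terms have the same modulus, that is,
\[
\big(g(1)^2-g(0)^2\big)\,\xi^2(\xi^2-\beta)=0\,.
\]
Since $\chi(0)>0$, we must have $\xi^2=\beta>0$. Then $g=c_0+c_1\cos\xi(s-\frac12)+c_2\sin\xi(s-\frac12)$, where $c_2\neq0$ because $g(1)\neq g(0)$. The imaginary part of $e^{-i\xi/2}\chi(i\xi)$ is $c_2\int_0^1\sin^2\xi(s-\frac12)\,ds\neq0$, a contradiction.

\textbf{Step 4: deformation.} Let $u''+\lambda u=0$, $u(\pi)=0$, $u'(\pi)=1$, and write $k=d_0+d_1\int_\pi^\theta u+d_2u$. Then $\Delta=-2d_2u(2\pi)$, and $u(2\pi)>0$ for $\lambda<1$. Moving $d_1$ and $\lambda$ to zero thus deforms $k$, within the class, into a decreasing affine function. Along this path, $g$ varies continuously in $C^2$, and \eqref{parts} equals $g(1)-g(0)e^{-\zeta}+O(1/|\zeta|)$ in $\re\zeta\geq0$. The zeros in this half-plane therefore stay in a bounded set, and by Step 3 they never meet the imaginary axis. Their number is constant, and it is zero by Proposition \ref{mono}.
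\end{proof}

\subsection{Weakly coupled oscillators}

For weak coupling, we compare \eqref{quant} with an averaged equation, in the spirit of \cite{Kuramoto}. The averaged equation has a monotone entropy, as is known for the Kuramoto model (see e.g. \cite{BCM}). Averaging is valid only over times of order $1/|K|$, so we also need a neighborhood of attraction that does not shrink with $K$.

\begin{proposition}
\label{weak}
Let $Y\in C^1([0,2\pi])$ have positive sine coefficients $b_j$, and let $\Delta_Y=Y(0)-Y(2\pi)>0$. Then $k=\epsilon Y$ satisfies (U) and (S) for all small $\epsilon>0$.
\end{proposition}
\begin{proof}
Integration by parts gives
\begin{equation}
\label{bj}
jb_j=-\int_0^{2\pi}Y'(\theta)(1-\cos j\theta)\,d\theta\longrightarrow\Delta_Y\,,
\end{equation}
so that $b=\inf_jjb_j>0$. Extend $Y$ to a bounded $C^1$ function with bounded derivative. All constants below depend only on $Y$. Note that $Q^*(\varphi)=2\pi\varphi+O(\epsilon)$.

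\textbf{Step 1: local attraction.} Let $V$ solve an equation of the form \eqref{cons} in which
\begin{equation}
\label{aclose}
|a(\varphi,\tau)-\epsilon Y'(2\pi\varphi)|\leq\epsilon\eta\,,\qquad 0<\varphi<1\,,
\end{equation}
with $\eta\leq1$. In unit time, $V$ changes by $O(\epsilon)\osc V$. Hence
\[
V(\cdot,\tau+1)=(1+\epsilon\mathcal L)V(\cdot,\tau)+O\big(\epsilon(\epsilon+\eta)\big)\osc V(\cdot,\tau)\,,
\]
where
\[
\mathcal LV(s)=\int_0^1Y'(2\pi\varphi)\big[V(s)-V(s-\varphi)\big]\,d\varphi\,.
\]
On continuous periodic functions modulo constants, normed by $\osc$, the operator $\mathcal L$ is $-\Delta_Y/2\pi$ plus a compact convolution. By \eqref{bj}, its Fourier multipliers have real parts $-jb_j/2\pi$. Its spectrum thus lies in the open left half-plane, and there is a $T_1$ with $\|e^{T\mathcal L}\|\leq1/4$ for $T\geq T_1$. With $M=\lceil T_1/\epsilon\rceil$, the discrete Gronwall inequality yields
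\begin{equation}
\label{half}
\osc V(\cdot,\tau+M)\leq\big(\tfrac14+O(\epsilon+\eta)\big)\osc V(\cdot,\tau)\leq\tfrac12\osc V(\cdot,\tau)
\end{equation}
for a fixed small $\eta$ and all small $\epsilon$.

For a relaxed solution, \eqref{aclose} holds when $\epsilon$ and $\W$ are small, by uniform continuity of $Y'$. By Theorem \ref{theoW}, $\W$ grows at most by a constant factor in time $M$. So there is a $\delta_1>0$, \emph{independent of $\epsilon$}, such that $\W(\tau_0)\leq\delta_1$ implies $\W(\tau)\leq C\,2^{-(\tau-\tau_0)/M}$ for all $\tau\geq\tau_0$.

If $\chi(\zeta)=0$, the nonzero function $w=q^*(\varphi)\int_0^\varphi g(s)e^{\zeta(\tau-\varphi+s)}ds$ vanishes at both ends and solves $(\partial_\tau+\partial_\varphi)w=e^{\zeta\tau}+k'(Q^*)w$. Its real and imaginary parts give solutions of \eqref{cons} with $a=k'(Q^*)$. They decay by \eqref{half}, so that $\re\zeta<0$. This proves (S).

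\textbf{Step 2: averaging.} Extend $Q$ by $Q(\varphi+1,\tau)=Q(\varphi,\tau)+2\pi$, and let $X(s,\tau)=Q(s+\tau,\tau)-\int_0^\tau n$. If $\varphi\neq0$ is the fractional part of $s+\tau$, then $\partial_\tau X(s,\tau)=\epsilon Y(X(s,\tau)-X(s-\varphi,\tau))$. Therefore
\[
X(\cdot,\tau+1)=X(\cdot,\tau)+\epsilon\mathcal A\big(X(\cdot,\tau)\big)+O(\epsilon^2)\,,\qquad
\mathcal A(X)(s)=\int_{s-1}^sY\big(X(s)-X(r)\big)\,dr\,.
\]
The map $\mathcal A$ is bounded and Lipschitz in the uniform norm. Let $\bar X(s,T)$ solve $\partial_T\bar X=\mathcal A(\bar X)$, starting from a mollification of $X(\cdot,0)$ at uniform distance at most $\epsilon$. By Gronwall's inequality,
\begin{equation}
\label{aver}
\|X(\cdot,\tau)-\bar X(\cdot,\epsilon\tau)\|_\infty\leq C\epsilon\,e^{C\epsilon\tau}\,.
\end{equation}

\textbf{Step 3: entropy.} For each $s$, the function $\bar X(s,\cdot)$ solves the scalar equation $\xi'=\int_{s-1}^sY(\xi-\bar X(r,T))\,dr$, whose right-hand side is $C^1$ in $(\xi,s)$. Hence $x=\partial_s\bar X$ exists and satisfies
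\[
\partial_Tx=\Delta_Y+x\int_{s-1}^sY'\big(\bar X(s)-\bar X(r)\big)\,dr\,.
\]
In particular, $x>0$ and $x(\cdot,1)\geq\Delta_Ye^{-\|Y'\|_\infty}$. The entropy $H(T)=\int_0^1\log x\,ds$ thus satisfies $H(1)\geq-C$, and $H\leq\log2\pi$ by Jensen's inequality.

Let $\bar\rho$ be the $2\pi$-periodic probability density defined by $\bar\rho(\bar X)=1/x$, and let $\bar\rho_j=\int_0^{2\pi}\bar\rho\,e^{-ij\theta}d\theta$. By Parseval's identity and \eqref{bj},
\begin{align*}
H'&=\Delta_Y\int_0^{2\pi}\bar\rho^2\,d\theta+\int_0^{2\pi}\!\!\int_0^{2\pi}Y'(u)\,\bar\rho(\theta)\bar\rho(\theta-u)\,du\,d\theta\\
&=\frac1\pi\sum_{j\geq1}jb_j|\bar\rho_j|^2\geq b\,\Big\|\bar\rho-\frac1{2\pi}\Big\|_{L^2}^2\,.
\end{align*}
Consequently, there is a constant $T_2$ such that, at some time $T\leq T_2$,
\[
\osc_s\big(\bar X(s,T)-2\pi s\big)\leq2\pi\Big\|\bar\rho-\frac1{2\pi}\Big\|_{L^1}\leq\frac{\delta_1}2\,.
\]
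For small $\epsilon$, \eqref{aver} gives $\W(T/\epsilon)\leq\delta_1$. Together with Step 1, this proves (U).
\end{proof}

\section{Implications and limits of the dichotomy}
\label{impl}

We apply the results to integrate-and-fire models and examine how far the assumptions can be weakened.

\subsection{Integrate-and-fire oscillators}

Consider the dynamics $\dot x=F(x)>0$ between two thresholds $\underline x<\overline x$. The phase is defined by $d\theta=\omega\,dx/F$, and the PRC is $Z=\omega/F$.

\begin{corollary}
Let $F$ be a monotone $C^1$ function or a quadratic polynomial. Conclusion (i) of Theorem \ref{main} holds if $K(F(\overline x)-F(\underline x))>0$, and conclusion (ii) holds if $K(F(\overline x)-F(\underline x))<0$.
\end{corollary}
\begin{proof}
The sign of $\Delta$ is that of $K(F(\overline x)-F(\underline x))$. A monotone $F$ falls under (a). For a quadratic $F$, the discriminant $d_F=F_x^2-2FF_{xx}$ is constant. One finds $Z'=-F_x/F$ and $Z''=F_{xx}/\omega+d_FZ/\omega^2$, so that $Z'''+\lambda Z'=0$ with $\lambda=-d_F/\omega^2$. If $d_F\geq0$, then $\lambda\leq0$. If $d_F<0$, then
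\[
\frac{2\pi}\omega=\int_{\underline x}^{\overline x}\frac{dx}F<\int_{\mathbb R}\frac{dx}F=\frac{2\pi}{\sqrt{-d_F}}\,,
\]
which means that $\lambda<1$. Hence (b) holds.
\end{proof}

For the QIF model $F=S+x^2$, the dichotomy is thus governed by the sign of $K(\underline x+\overline x)$. For instance, with inhibitory coupling of any strength and $\underline x+\overline x<0$, every solution converges to the asynchronous state. For symmetric thresholds, $\Delta=0$, and the computation of Lemma \ref{schwarz} shows that $\mathcal E$ is conserved along smooth solutions.

\subsection{Sharpness of the conditions}

Fix $Z$ and $j\geq1$, and let $K\to0$. By \eqref{parts}, Rouch\'e's theorem, and $g'=-KZ'(Q^*)g$, the function $\chi$ has a zero
\[
\zeta_j=2\pi ij+K\int_0^1Z'(2\pi s)\big(1-e^{2\pi ijs}\big)\,ds+o(K)\,,\qquad \re\zeta_j=-\frac{Kjb_j}{2\pi}+o(K)\,.
\]
If two sine coefficients have opposite signs, the asynchronous state therefore has both stable and unstable eigenvalues, for weak coupling of either sign. Apart from vanishing coefficients, the sign condition in (c) is thus necessary for linear stability. By \eqref{bj}, it is implied by the condition $Z'(\theta)+Z'(2\pi-\theta)>0$ of \cite{AW}.

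The range of $\lambda$ in (b) is also optimal. Testing $Z'''+\lambda Z'=0$ against $1-\cos j\theta$ gives $(j^2-\lambda)b_j=j(Z(0)-Z(2\pi))$. If $Z(0)\neq Z(2\pi)$, then $\lambda=1$ is impossible, and $\lambda>1$ produces coefficients of both signs.

\subsection{Linear stability does not imply global stability}

Theorem \ref{main} suggests that $\Delta>0$ and (S) might suffice for every PRC. A resonance between two modes shows that they do not.

\begin{proposition}
\label{counter}
There are a smooth PRC $Z>0$ and a coupling $K<0$ such that $\Delta>0$, the asynchronous state exists and satisfies (S), and \eqref{pde} has a nonstationary periodic solution.
\end{proposition}
\begin{proof}
Any smooth $g>0$ on $[0,1]$ with $\int1/g=2\pi$ arises from an inhibitory model: put $Q^*(y)=\int_0^y1/g$ and $k(Q^*)=1/g-n^*$, with $n^*>\max1/g$. In the variable $y$ defined by $\theta=Q^*(y)$, the characteristic issued from $\theta=0$ at time $\sigma$ solves
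\begin{equation}
\label{normal}
y'(s)=1+m(\sigma+s)\,g(y)\,,\qquad y(0)=0\,.
\end{equation}
A small continuous $m$ defines a solution of \eqref{pde} if $y(1)=1$ for all $\sigma$. Multiplying $g$ by a constant only rescales $m$ and $\chi$, so we may ignore the normalization.

\textbf{Step 1: a resonant profile.} Write $e_j(s)=e^{2\pi ijs}$, and let $g=1+\epsilon h$ with
\[
h(s)=s-\frac12+\frac{\sin2\pi s}{\pi}+\frac{\sin4\pi s}{2\pi}\,.
\]
On $(0,1)$ one has $h=\sum_{|j|\geq3}ie_j/(2\pi j)$. Thus $\chi(0)=1$, $\chi(2\pi ij)=0$ for $|j|=1,2$, and $\chi(2\pi ij)=\epsilon/(2\pi ij)$ for $|j|\geq3$. By \eqref{parts}, a zero with $\re\zeta\geq0$ satisfies $\zeta=2\pi ij+O(\epsilon)$ for some $j$, and then
\[
\zeta-2\pi ij=-\epsilon\int_0^1h'(1-e_j)\,ds+O(\epsilon^2)\,,
\]
uniformly in $j$. The integral equals $1$ for $|j|\geq3$, which excludes these indices. For $|j|\leq2$, the function $\zeta\chi(\zeta)$ has a single zero near $2\pi ij$, by Rouch\'e's theorem. We can therefore fix $\epsilon>0$ so that the only zeros of $\chi$ in $\re\zeta\geq0$ are the simple zeros $\pm2\pi i$ and $\pm4\pi i$. By Parseval's identity,
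\begin{equation}
\label{chiprime}
\re\chi'(2\pi il)=\frac{\epsilon}{4\pi^2}\sum_{|j|\geq3}\frac1{j(j+l)}>0\,,\qquad l=1,2\,.
\end{equation}

\textbf{Step 2: a periodic solution.} For $\alpha\in\mathbb C^2$, let $g_\alpha=g+2\re(\alpha_1e_{-1}+\alpha_2e_{-2})$, so that $\chi_\alpha(2\pi il)=\alpha_l$. For $m\in C(\mathbb R/\mathbb Z)$, let $\Psi(m,\alpha)(\sigma)=y(1)-1$, where $y$ solves \eqref{normal} with $g_\alpha$. Since
\[
\partial_\sigma\Psi=1+m(\sigma)g_\alpha(y(1))-\big(1+m(\sigma)g_\alpha(0)\big)\exp\int_0^1m(\sigma+s)\,g_\alpha'(y)\,ds\,,
\]
the map $\Psi$ is smooth near the origin, with values in $C^1(\mathbb R/\mathbb Z)$. Its expansion is
\[
\Psi=\int_0^1m(\sigma+s)g_\alpha(s)\,ds+\int_0^1m(\sigma+s)g_\alpha'(s)\int_0^sm(\sigma+r)g_\alpha(r)\,dr\,ds+O(\|m\|^3)\,.
\]
Take $m=\delta(m_0+u)$, where $m_0=2\re(e_1+e_2)$ and $u$ has no Fourier modes $\pm1,\pm2$. The map $\Psi/\delta$ extends smoothly to $\delta=0$, where it equals
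\[
\bar u+\epsilon U+2\re(\alpha_1e_1+\alpha_2e_2)\,.
\]
Here $\bar u$ is the mean of $u$, and $U$ is the primitive of $u-\bar u$ with zero mean. This is a real-linear isomorphism from the space of pairs $(u,\alpha)$ onto $C^1(\mathbb R/\mathbb Z)$. By the implicit function theorem, $\Psi=0$ has a solution $(u,\alpha)=O(\delta)$ for small $\delta>0$. It gives a nonstationary periodic solution of \eqref{pde}.

\textbf{Step 3: linear stability.} The modes $l=1,2$ of $\Psi=0$ give $\alpha_l=-\delta c_l+O(\delta^2)$, where $c_l$ is the coefficient of $e_l$ in the quadratic term evaluated at $m_0$ and $g$. Let $G_j(s)=\int_0^sge_j$, so that $G_j(1)=0$ for $|j|=1,2$. Integrating by parts,
\begin{align*}
c_2&=\int_0^1g'e_1G_1=-\int_0^1g^2e_2\,,\\
c_1&=\int_0^1g'\big(e_2G_{-1}+e_{-1}G_2\big)=-2\int_0^1g^2e_1-6\pi i\int_0^1G_2'G_{-1}\,.
\end{align*}
Parseval's identity gives
\begin{gather*}
\int_0^1g^2e_l=\frac{\epsilon^2}{4\pi^2}\sum_{|j|,|j+l|\geq3}\frac1{j(j+l)}>0\,,\\
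2\pi i\int_0^1G_2'G_{-1}=\frac{\epsilon^2}{4\pi^2}\sum_{j\geq2\text{ or }j\leq-5}\frac1{j(j+1)(j+2)}=\frac{\epsilon^2}{4\pi^2}\Big(\frac1{12}-\frac1{24}\Big)>0\,.
\end{gather*}
Hence $c_1,c_2<0$. The zero $2\pi il$ moves to $2\pi il+\delta c_l/\chi'(2\pi il)+O(\delta^2)$, which has a negative real part by \eqref{chiprime}, and the same holds for its conjugate. By \eqref{parts}, the zeros of $\chi_\alpha$ in $\re\zeta\geq0$ stay bounded as $\delta\to0$, so no other zero can enter this half-plane. Thus $g_\alpha$ satisfies (S). Finally, $g_\alpha(1)-g_\alpha(0)=\epsilon$, so that $\Delta>0$.
\end{proof}

\subsection{Finite populations}

The proof of Theorem \ref{theoW} has a discrete counterpart. Compare two populations of $N$ ordered oscillators, firing by firing and in the absence of absorptions, and let $w_i$ be the differences between corresponding phases. Free motion adds a common constant to the $w_i$. At a firing, one of the $w_i$ is zero, and the pulse multiplies each of the others by a secant slope of the phase transition map. Hence $\max w_i-\min w_i$ is multiplied by a factor between the extreme values of the slope $F(x)/F(x+K/N)$. This estimate needs no curvature condition, in contrast with the $1$-norm estimate of \cite{MS08}.

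\section{Conclusion}
\label{conclusion}

The dichotomy of pulse-coupled oscillators does not depend on the curvature of a monotone PRC. It also holds without monotonicity, for quadratic integrate-and-fire oscillators and, under a nearly necessary sign condition, for weakly coupled oscillators. In each case, the outcome is determined by the sign of the jump $KZ(0)-KZ(2\pi)$.

We have not characterized all PRCs for which the dichotomy holds at arbitrary coupling strength, and Proposition \ref{counter} shows that linear stability is not the right criterion. Periodic PRCs, the continuation of solutions past a blow-up, and finite populations of QIF oscillators are also outside the scope of our results.

\appendix[Proof of Lemma \ref{contract}]

All constants depend only on $k$. By \eqref{rec}, $f\geq\Delta e^{-\kappa}$ on $[1,\infty)$. The function $\psi(y)=\log(1+\Delta/y)$ is decreasing and convex. We compare each oscillator with two neighbors, in the manner of Singer's minimum principle for interval maps \cite{Singer}.

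\textbf{Step 1: two oscillators.} Let $D''+\lambda D/4=0$, $D(0)=0$, $D'(0)=1$. Since $\lambda<1$, $D$ is positive on $(0,2\pi]$. Hence $r(d)=\log(D(d)/d)$ extends from $(0,2\pi]$ to a bounded Lipschitz function on $\mathbb R^+$. We have
\begin{equation}
\label{twopoint}
\big(k(y)-k(x)\big)D'(y-x)=\tfrac12\big(k'(x)+k'(y)\big)D(y-x)\,.
\end{equation}
By linearity, it suffices to check this for $k=1$ and $k=e^{\pm i\sqrt\lambda\theta}$, or for $k=1,\theta,\theta^2$ if $\lambda=0$.

Let $I=[\sigma_1,\sigma_2]\subset[1,\infty)$ have length $\ell\leq1/2$, and let $f_I$ be the mean of $f$ on $I$. By \eqref{fL1}, $\Delta e^{-\kappa}\leq f_I\leq2\pi e^\kappa/\ell$. For $\sigma_2\leq\tau\leq\sigma_1+1$, the oscillators reset at times $\sigma_1$ and $\sigma_2$ are at distance $d(\tau)=Q(\tau-\sigma_1,\tau)-Q(\tau-\sigma_2,\tau)$. By \eqref{twopoint}, the derivative of $\log D(d)$ is the average of $k'$ at their two phases. Therefore
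\[
\log D\big(d(\sigma_1+1)\big)-\log D\big(d(\sigma_2)\big)=\tfrac12\big(\Gamma(\sigma_1)+\Gamma(\sigma_2)\big)+O(\ell)\,.
\]
By \eqref{qchar}, $d(\sigma_2)=\ell(f_I+\Delta)e^{O(\ell)}$ and $d(\sigma_1+1)=\ell f_{I+1}e^{O(\ell)}$. With $L_I=\log f_I+r(\ell f_I)$, it follows that
\[
\tfrac12\big(\Gamma(\sigma_1)+\Gamma(\sigma_2)\big)=L_{I+1}-L_I-\psi(f_I)+O(\ell)\,.
\]
Since $L_I=O(\log(1/\ell))$, summation over $J$ cycles gives
\begin{equation}
\label{pair}
\tfrac12\big(S_J(\sigma_1)+S_J(\sigma_2)\big)=-\sum_{j=0}^{J-1}\psi(f_{I+j})+O\big(\ell J+\log(1/\ell)\big)\,.
\end{equation}

\textbf{Step 2: three oscillators.} Let $\sigma\geq2$ and $0<x\leq1/4$. Add \eqref{pair} for $[\sigma-x,\sigma]$ and for $[\sigma,\sigma+x]$, and subtract twice \eqref{pair} for their union. The mean of $f$ on the union is the average of its means on the two halves. By convexity of $\psi$,
\begin{equation}
\label{triple}
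S_J(\sigma)\leq\tfrac12\big(S_J(\sigma-x)+S_J(\sigma+x)\big)+C_1\big(xJ+\log(1/x)\big)\,,
\end{equation}
where we may take $C_1\geq1$.

\textbf{Step 3: choice of the neighbors.} Let
\[
\Phi(x)=\frac1J\sum_{j=0}^J\big(f(\sigma+j-x)+f(\sigma+j+x)\big)\,.
\]
By \eqref{fL1}, $\int_0^{1/2}\Phi\leq C_2\triangleq4\pi e^\kappa$. For $\sigma'=\sigma\pm x$, \eqref{rec} and Jensen's inequality give
\begin{equation}
\label{single}
S_J(\sigma')=\log\frac{f(\sigma'+J)}{f(\sigma')}-\sum_{j=0}^{J-1}\psi\big(f(\sigma'+j)\big)\leq C+\log\big(J\Phi(x)\big)-J\psi\big(\Phi(x)\big)\,.
\end{equation}
Set $x_1=1/(2C_1+2)$, $\eta=\Delta x_1$, and $x_0=x_1e^{-2C_2/\eta}$. Since $\int_{x_0}^{x_1}\eta\,dx/x=2C_2$, there is an $x\in[x_0,x_1]$ with $\Phi(x)\leq\eta/x$. For this $x$,
\[
\psi\big(\Phi(x)\big)\geq\log\Big(1+\frac{x}{x_1}\Big)\geq\frac{x}{2x_1}=(C_1+1)x\,.
\]
Substituting \eqref{single} into \eqref{triple}, we conclude that
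\[
S_J(\sigma)\leq C'+\log J-x_0J\leq C''-\frac{x_0}2J\,.
\]
This proves the lemma. \hfill$\square$

\end{document}
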